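\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{The localization length of random Floquet Clifford circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional time-periodic circuit with independent uniform Clifford gates and $N$ qubits per site, and prove that its localization length is $2^{4N^2+O(N\log^2N)}$. Thus, in a chain of $L$ sites, localization sets in at $N\sim\frac12\sqrt{\log_2L}$. The earlier results of Farshi, Toniolo, Gonz\'alez-Guill\'en, Alhambra and Masanes placed the localization length between $2^{\Omega(N)}$ and $O(2^{4N^2})$.

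We also describe how the chain closes up before this length is reached. A segment of $L$ gates has a $2N\times2N$ transmission matrix over $\F_2(z)$. We show that its corank is $\min(2N,\sqrt{\log_2L})+O(\log^2N)$ with high probability.
\end{abstract}

\section{Introduction}

Consider a chain with $N$ qubits at each site, and attach an independent uniform random Clifford gate to every bond. Apply the gates of the even and of the odd bonds alternately, using the same gates in every period. Farshi, Toniolo, Gonz\'alez-Guill\'en, Alhambra and Masanes~\cite{FTGAM} introduced this model and found that it is localized in a very strong sense: some runs of consecutive gates form \emph{walls}, which no operator can ever cross. The typical distance between the walls is called the \emph{localization length}.

The simplest wall is a single gate of product form. By~\cite{FTGAM}, it has probability between $2^{-4N^2-1}$ and $2^{-4N^2}$, while two given consecutive gates form a wall with probability at most $2^{-2N^2+O(N)}$. It is also proved there that a local Pauli operator becomes almost uniform inside its light cone at times $t\ll2^{N/2}$, so it spreads at least this far. The authors describe $N\gg\log L$ as the mixing regime and $N\ll\log L$ as the localized regime of a chain of length $L$. They expect that walls created by the interference of several gates are much more common than product gates. Their work leaves the following problem open.

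\begin{problem}\label{problem}
How fast does the localization length grow with $N$? In other words, for which pairs $(N,L)$ does a chain of $L$ gates typically contain a wall?
\end{problem}

The difficulty is that a wall may consist of any number of gates. Theorem~\ref{thmwall} below solves Problem~\ref{problem} with the sharp constant in the exponent. It shows that all the walls together are more frequent than the product gates by a factor of at most $2^{O(N\log^2N)}$. In particular, there are no walls in the whole range $\sqrt{\log L}\ll N\ll\log L$.

\subsection{The statement of the results}

All logarithms are in base $2$, all implied constants are absolute, and $N$ is assumed to be sufficiently large. We set $n=2N$.

Up to phases, the Pauli operators on $N$ qubits form the symplectic space $V=\F_2^n$, and a uniform Clifford gate on two sites acts as a uniform element of $\Sp(V\oplus V)$, see~\cite{FTGAM}. So the model can be defined as follows. For $x\in\mathbb Z$, let $V_x$ be a copy of $V$, and let
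\[S_x=\begin{pmatrix}A_x&B_x\\C_x&D_x\end{pmatrix}\in\Sp(V_x\oplus V_{x+1})\]
be independent and uniform. Given $u=u(0)\in\bigoplus_xV_x$, we obtain $u(t+1)$ from $u(t)$ by applying all the gates $S_x$ with $x\equiv t\pmod 2$. The \emph{range} of $u$ is
\[R(u)=\sup\{x\,:\,u_x(t)\ne0\text{ for some }t\ge0\}.\]
An interval $I=[x,y]$ of integers, which stands for the gates $S_x,\dots,S_y$, is a \emph{wall} if $R(u)\le y$ for every $u$ supported on the sites $\le x$. Any interval containing a wall is a wall. By reflection, all our results also hold for spreading to the left.

\begin{theorem}\label{thmwall}
There is a constant $\alpha$ such that the following holds as $N\to\infty$.
\begin{enumerate}[(a)]
\item If $L\le2^{4N^2-\alpha N\log^2N}$, then with probability tending to $1$, there is no wall in $[1,L]$.
\item If $L2^{-4N^2}\to\infty$, then with probability tending to $1$, there is a wall in $[1,L]$.
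\item For any deterministic $0\ne u\in V_0$, with probability tending to $1$, we have
\[2^{4N^2-\alpha N\log^2N}\le R(u)\le N2^{4N^2}.\]
\end{enumerate}
\end{theorem}

In~\cite{FTGAM}, the gates are placed on a ring. Parts (a) and (b) hold for the arcs of a ring of $L$ gates with the same proof.

Theorem~\ref{thmwall} will follow from a result on the corank of a random matrix over the field $\K=\F_2(z)$. A \emph{solution} on $I=[x,y]$ is a family of vectors $r_i,l_i\in\K^n$, $x\le i\le y+1$, such that
\begin{equation}\label{scatter}
(l_i,r_{i+1})=zS_i(r_i,l_{i+1})\qquad\text{for all }i\in I.
\end{equation}
Here $r_i$ and $l_i$ should be thought of as the generating functions of the signals moving through site $i$ to the right and to the left. Let $b(I)$ be the dimension of the space of solutions which \emph{vanish at the right end}, that is, satisfy $r_{y+1}=l_{y+1}=0$. We call $b(I)$ the number of \emph{blocked channels}. By Lemma~\ref{basic} below, it is the corank of the $n\times n$ transmission matrix of $I$, and $I$ is a wall if and only if $b(I)=n$.

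\begin{theorem}\label{thmchannels}
There is a constant $c>0$ such that for all $L\ge1$ and $1\le j\le n$, we have
\[1-\exp\left(-cL2^{-j^2}\right)\le\PP\big(b([1,L])\ge j\big)\le L\,2^{-j^2+O(j\log^2n)}.\]
Consequently, uniformly in $L$, with probability tending to $1$, we have
\[b([1,L])=\min\left(n,\sqrt{\log L}\right)+O(\log^2n).\]
\end{theorem}

We do not expect the error terms to be optimal. For small $j$, Lemma~\ref{lemmasmall} below is more precise.

\subsection{Walls in Floquet circuits and coranks over finite fields}

Localization in disordered Floquet Clifford circuits was found by Chandran and Laumann~\cite{CL} for a restricted set of gates. For uniform gates and one qubit per site, Farshi, Richter, Toniolo, Pal and Masanes~\cite{FRTPM} measured the localization length numerically, and they proved that there is no localization in two dimensions. Kov\'acs, Turner, Masanes and Pal~\cite{KTMP} constructed walls of arbitrary width in qubit chains, and pointed out that interference makes the probability of wide walls hard to compute. See~\cite{KTM} for the structure of walls and~\cite{HH} for their role in monitored circuits.

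On the side of random matrix theory, the corank of a product of $L$ independent uniform matrices over $\F_2$ grows like $\log L$, see Nguyen and Van Peski~\cite{NVP1,NVP2}. The lowest order coefficient of our transmission matrix is the similar product $C_L\cdots C_1$, which describes the edge of the light cone. This explains why arguments based on the edge of the light cone stop at distances exponential in $N$. By Theorem~\ref{thmchannels}, the corank of the full power series only grows like $\sqrt{\log L}$.

We use two techniques from this area. In Section~\ref{secshort}, we add the blocks one at a time and follow the loss of rank through a Markov chain, as M\'esz\'aros~\cite{Mes} does for block bidiagonal matrices. In Section~\ref{secsmall}, we estimate a moment of the kernel in the sense of Wood~\cite{Wood}. As for the matrix products in~\cite{NVP1}, this moment counts chains of subspaces.

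\subsection{The main ideas of the proofs -- Channels are blocked locally}

The upper bound of Theorem~\ref{thmchannels} rests on three lemmas. The first one is efficient for short intervals.

\begin{lemma}\label{lemmashort}
For all $\ell\ge1$ and $1\le j\le n$, we have $\PP(b([1,\ell])\ge j)\le(n\ell)^{O(j)}2^{-j^2}$.
\end{lemma}

To prove it, we expand \eqref{scatter} around $z=0$ and around $z=\infty$. This gives two dependent matrix products, and we show that each of them contributes a factor $2^{-j^2/2}$. The second lemma is linear in the length, but it only covers small values of $j$.

\begin{lemma}\label{lemmasmall}
For all $L\ge1$ and $1\le j\le\sqrt n/4$, we have $\PP(b([1,L])\ge j)=O\big(j^5L2^{-j^2}\big)$.
\end{lemma}

Call an interval $I$ \emph{critical} if $b(I)>b(J)$ for every proper subinterval $J$ of $I$. The key lemma says that long critical intervals are negligible.

\begin{lemma}\label{lemmalong}
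There is an $\ell=2^{O(\log^2n)}$ such that any given interval of length at least $\ell$ is critical with probability at most $2^{-3n^2}$.
\end{lemma}

If every $C_x$ were invertible, then \eqref{scatter} would be solved by a product of transfer matrices, that is, by a random walk on a group. However, a positive proportion of the $C_x$ are singular. We recover a random walk by using only the most singular gates of a window. By Lemma~\ref{lemmasmall}, there are windows which contain many gates of corank $\kappa=O(\log n)$, and block no more than $\kappa$ channels. Each such gate acts by a random symplectic map on a space of dimension $2n-2\kappa$, and the segment between two of them acts invertibly on the same space. After specializing $z$ to a field with $2^{\Theta(n^2)}$ elements, this walk mixes in polynomially many steps by a theorem of Eberhard~\cite{Eb}. Therefore, the subspaces coming from the two sides of the window are in general position, and the two sides cannot cooperate to block a further channel.

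\subsection{The structure of the paper}

Section~\ref{secprelim} collects the basic properties of $b(I)$ and some counting formulas. Lemmas~\ref{lemmashort}, \ref{lemmasmall} and~\ref{lemmalong} are proved in Sections~\ref{secshort}, \ref{secsmall} and~\ref{seclong}, respectively. The two theorems are deduced in Section~\ref{secend}.

\section{Preliminaries}\label{secprelim}

\subsection{The transmission matrix}

\begin{lemma}\label{basic}
Let $I=[x,y]$.
\begin{enumerate}[(a)]
\item For any $r_x,l_{y+1}\in\K^n$, there is a unique solution on $I$ with these values. If $l_{y+1}=0$, then $r_{y+1}=T_Ir_x$ for a matrix $T_I=z^{|I|}(C_y\cdots C_x+O(z))$. Moreover, $b(I)=\dim\ker T_I$.
\item We have $b(\{x\})=\dim\ker C_x$. If $J\subset I$ is an interval, then $b(J)\le b(I)$.
\item If $x$ is even, then the subspace $\{u\in V_x:R(u)\le y\}$ has dimension at most $b(I)$.
\item $I$ is a wall if and only if $b(I)=n$.
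\end{enumerate}
\end{lemma}
\begin{proof}
(a) The vector $w$ formed by the remaining unknowns satisfies $w=zMw+zw_0$, where $M$ is a matrix over $\F_2$ and $w_0$ is determined by $r_x$ and $l_{y+1}$. The matrix $1-zM$ is invertible. Its inverse is a geometric series, which expresses $r_{y+1}$ as a sum over paths. The unique shortest path contributes $z^{|I|}C_y\cdots C_xr_x$.

(b) The first statement is clear. If we add a gate on the right, then a solution vanishing at the right end can be extended by zero. If we add a gate on the left, then we add $2n$ unknowns and $2n$ equations. In neither case can the dimension decrease.

(c), (d) If $x$ is odd, then the first step of the evolution permutes the vectors supported on the sites $\le x$. So, shifting the time, we may assume that $x$ is even in (d) as well. Let $u$ be supported on the sites $\le x$. Run the evolution, but erase the content of site $y+1$ after every step. For $i\in I$, let
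\[r_i=\sum_{t\equiv i\ (2)}u_i(t)z^t,\qquad l_i=\sum_{t\not\equiv i\ (2)}u_i(t)z^t.\]
Let $l_{y+1}=0$, and let $r_{y+1}$ be the generating function of the erased vectors. These power series satisfy \eqref{scatter}. Hence $R(u)\le y$ if and only if $T_Ir_x=0$. In particular, if $T_I=0$, then $I$ is a wall. For $u\in V_x$, we have $r_x=u+O(z)$, so independent vectors $u$ give vectors $r_x$ which are independent over $\F_2((z))$. This proves (c) and the other direction of (d).
\end{proof}

Let $b^*([x,y])$ be the dimension of the space of solutions with $r_x=l_x=0$. Reflecting the chain exchanges $r$ with $l$ and $b$ with $b^*$, and it preserves the law of the gates. So $b^*$ is also monotone, and $b^*(I)$ has the same distribution as $b(I)$.

\subsection{Counting in symplectic spaces}

The number of $j$-dimensional subspaces of $\F_2^m$ is between $2^{j(m-j)}$ and $4\cdot2^{j(m-j)}$. A uniform subspace of codimension $t$ contains a given $j$-dimensional subspace with probability at most $2^{-jt}$.

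Fix a symplectic space of dimension $m$ over $\F_2$, and an alternating $d\times d$ matrix of rank $2s$. Choosing first the hyperbolic pairs and then a basis of the radical, one finds that the number of linearly independent $d$-tuples with this Gram matrix is
\begin{equation}\label{witt}
\theta\,2^{md-\binom d2},\qquad\text{where}\quad\theta=\prod_{i=0}^{d-s-1}\left(1-2^{2i-m}\right).
\end{equation}
If $\theta\ne0$, then $\max(2/3,\,1-2^{2d-m})\le\theta\le1$. By Witt's theorem, the symplectic group is transitive on these tuples.

From now on, $S$ denotes a uniform element of $\Sp(V\oplus V)$, and $C$ is its lower left block.

\begin{lemma}\label{corank}
There is a constant $j_0$ such that $\PP(\dim\ker C=j)\ge2^{-j^2-1}$ for all $j_0\le j\le n$.
\end{lemma}
\begin{proof}
By \eqref{witt}, a given $j$-dimensional subspace of $V\oplus0$ is mapped into $V\oplus0$ with probability between $\frac232^{-nj}$ and $\frac322^{-nj}$. So the expected number of $j$-dimensional subspaces of $\ker C$ is between $\frac232^{-j^2}$ and $6\cdot2^{-j^2}$. In particular, $\PP(\dim\ker C=i)\le6\cdot2^{-i^2}$ for all $i$. Hence the event $\dim\ker C>j$ contributes at most $\sum_{i>j}24\cdot2^{-i^2+j(i-j)}=O(2^{-j^2-j})$ to this expectation.
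\end{proof}

\section{Two matrix products -- The proof of Lemma~\ref{lemmashort}}\label{secshort}

Let $\widetilde C_x$ and $\widetilde C$ be the lower left blocks of $S_x^{-1}$ and $S^{-1}$. Let
\[E_0=F_0=V,\qquad E_x=C_xE_{x-1},\qquad F_x=\widetilde C_xF_{x-1}.\]
Then $(E_x,F_x)$ is a Markov chain. Let $a_x$ and $a_x'$ be the codimensions of $E_x$ and $F_x$. They are nondecreasing in $x$.

By Lemma~\ref{basic}(a), we have $b([1,\ell])\le a_\ell$. Equation \eqref{scatter} is equivalent to $(r_i,l_{i+1})=z^{-1}S_i^{-1}(l_i,r_{i+1})$. This is a system of the same form, with $r$ and $l$ exchanged, and with $z$ and $S_i$ replaced by their inverses. Therefore,
\begin{equation}\label{twoproducts}
b([1,\ell])\le\min(a_\ell,a_\ell').
\end{equation}

Let $\Gr_a$ be the set of subspaces of $V$ of codimension $a$. For a nonnegative measure $\nu$ on $\Gr_a\times\Gr_{a'}$, let $\|\nu\|$ be the $L^2$ norm of its density, both taken with respect to the uniform probability measure. The total mass of $\nu$ is at most $\|\nu\|$. Let $\nu_{e,e'}$ be obtained from $\nu$ by making one step of the chain, and then restricting to $\Gr_e\times\Gr_{e'}$.

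\subsection{The steps where the corank increases}

\begin{lemma}\label{jump}
For $e\ge a$ and $e'\ge a'$, we have
\[\|\nu_{e,e'}\|\le O(n^{5/2})\,2^{-(e^2-a^2)/2-(e'^2-a'^2)/2}\,\|\nu\|.\]
\end{lemma}
\begin{proof}
To $(E,F)\in\Gr_a\times\Gr_{a'}$ and $(E',F')\in\Gr_e\times\Gr_{e'}$, we assign two flags in $V\oplus V$:
\[X=(X_1,X_2)=(E\oplus0,\,V\oplus F'),\qquad Y=(Y_1,Y_2)=(F\oplus0,\,V\oplus E').\]
For arbitrary flags of these dimensions, write $X\sim Y$ if $X_1\subset Y_2$ and $Y_1\subset X_2$, and let $Q(X,Y)=\PP(SX\sim Y)$. The conditions $CE\subset E'$ and $\widetilde CF\subset F'$ together mean that $SX\sim Y$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\|\nu_{e,e'}\|\le|\Gr_e|\,|\Gr_{e'}|\,\big(\EE\,Q(X,Y)^2\big)^{1/2}\,\|\nu\|,
\end{equation}
where $E,F,E',F'$ are independent and uniform.

The value $Q(X,Y)$ only depends on the $\Sp(V\oplus V)$-orbits of $X$ and $Y$. These orbits are independent. The orbit of $X$ can be sampled by taking a uniform flag $X_1\subset X'\subset X_2$ with $\dim X'=n$, conditioned on $X'$ being nondegenerate. By \eqref{witt}, this condition has probability at least $1/6$. The same holds for $Y$. Thus, at the cost of a factor $6$ in \eqref{cs}, we may assume that $X$ and $Y$ are independent uniform flags.

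Let $p=\PP(X\sim Y)$ for such flags. Since $\GL(V\oplus V)$ is transitive on flags, all the row and column averages of the kernel $\mathbf 1(X\sim Y)$ are equal to $p$. So the corresponding integral operator has norm at most $p$. We obtain the operator with kernel $Q$ by composing it with the orthogonal projection onto the $\Sp(V\oplus V)$-invariant functions of $X$.

We claim that this projection has rank at most $(n+1)^3$. Take a basis $w_1,\dots,w_{2n}$ adapted to $X$, and let $i$ be minimal with $\langle w_1,w_i\rangle=1$. Replace every other $w_h$ by $w_h+\langle w_h,w_i\rangle w_1+\langle w_h,w_1\rangle w_i$. The basis remains adapted, and the pair $w_1,w_i$ is now orthogonal to the other vectors. Continuing in this way, we get an adapted basis consisting of hyperbolic pairs. Its vectors fall into three layers according to the flag. The orbit of $X$ is determined by the three numbers of pairs joining two given distinct layers, which proves the claim. Bounding the Hilbert--Schmidt norm by the rank and the operator norm, we get
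\[\EE\,Q(X,Y)^2\le(n+1)^3p^2.\]

Finally, $\PP(\dim(X_1\cap Y_1)=i)\le4\cdot2^{i(n-a-i)-i(n+a')}$. Given $X_1$ and $Y_1$ with such an intersection, $X\sim Y$ has probability at most $2^{-e(n-a-i)-e'(n-a'-i)}$. With $\delta=e-a$ and $\delta'=e'-a'$, it follows that
\[|\Gr_e|\,|\Gr_{e'}|\,p\le64\sum_{i=0}^n2^{-e\delta-e'\delta'+i(\delta+\delta'-i)}.\]
Here $i(\delta+\delta'-i)\le(\delta^2+\delta'^2)/2$, and $e\delta-\delta^2/2=(e^2-a^2)/2$. The lemma follows.
\end{proof}

\subsection{The steps where the corank does not change}

We cannot afford to lose a power of $n$ at each of the $\ell$ steps. The next two lemmas show that it is enough to lose it once for each run of steps without a jump.

\begin{lemma}\label{orth}
Let $X,Z\subset V\oplus V$ be subspaces of dimensions $s$ and $t$, where $s+t\le n$. Then $\PP(SX\perp Z)\le5\cdot2^{-st}$.
\end{lemma}
\begin{proof}
Reveal the images of a basis of $X$ one by one. Let $Y_h$ be the span of the first $h$ images, and let $i_h=\dim(Y_h\cap Z)$. The next image is uniform among the vectors outside $Y_h$ having prescribed pairings with $Y_h$. There are at least $2^{2n-h}(1-4^{h-n})$ such vectors. At most $2^{2n-h-(t-i_h)}$ of them are orthogonal to $Z$. We have $i_{h+1}\le i_h+1$, and equality requires that the next image is one of the $2^{h+t-i_h}$ elements of $Y_h+Z$. So for $\Phi_h=\mathbf 1(Y_h\perp Z)\,2^{th+i_h(s-h)}$, we have
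\[\EE\Phi_{h+1}\le\frac{1+2^{2t+s+h-1-2n}}{1-4^{h-n}}\,\EE\Phi_h\le\frac{1+2^{h-s-1}}{1-4^{h-n}}\,\EE\Phi_h.\]
The product of these factors over $0\le h<s$ is less than $5$. Since $\Phi_0=1$ and $\EE\Phi_s=2^{st}\PP(SX\perp Z)$, we are done.
\end{proof}

\begin{lemma}\label{nojump}
The norm $\|\nu_{a,a'}\|$ is at most $20(n+1)$ times the total mass of $\nu$.
\end{lemma}
\begin{proof}
We may assume that $\nu$ is the unit mass at $(E,F)$. For $E'\in\Gr_a$, apply Lemma~\ref{orth} with $X=E\oplus0$ and $Z=0\oplus E'^\perp$. We get $\PP(CE=E')\le20/|\Gr_a|$. Since $S^{-1}$ is uniform, we also have $\PP(\widetilde CF=F')\le20/|\Gr_{a'}|$ for $F'\in\Gr_{a'}$.

For $h,h'\in\Sp(V)$, replacing $S$ by $(1\oplus h)S(1\oplus h')^{-1}$ turns $(C,\widetilde C)$ into $(hC,h'\widetilde C)$. Thus, $\nu_{a,a'}$ is uniform on each product $O\times O'$ of $\Sp(V)$-orbits. There are at most $(n+1)^2$ such products. If $\pi$ and $\pi'$ are the uniform measures of $O$ and $O'$, then $\nu_{a,a'}(O\times O')\le20\min(\pi,\pi')$. So $O\times O'$ contributes $\nu_{a,a'}(O\times O')^2/(\pi\pi')\le400$ to $\|\nu_{a,a'}\|^2$.
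\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmashort}]
There are at most $\ell^{a+a'}$ trajectories of $(a_x,a_x')_{x\le\ell}$ ending at $(a,a')$. Fix one of them, and consider the law of $(E_x,F_x)$ restricted to the event that this trajectory is followed up to time $x$. At $x=0$, it has norm $1$. There are at most $a+a'$ jumps, and to each of them we apply Lemma~\ref{jump}. The mass never increases. So Lemma~\ref{nojump}, applied to the last step of a run without jumps, shows that the whole run increases the norm by a factor of at most $20(n+1)$. After the last jump, we only need to bound the mass. Therefore, with $\Delta=\log(n^4\ell)$, we have
\[\PP(a_\ell=a,\,a_\ell'=a')\le2^{\Delta(a+a')-(a^2+a'^2)/2}.\]
If $j\ge\Delta$, then summing over $a,a'\ge j$ and using \eqref{twoproducts}, we obtain
\[\PP(b([1,\ell])\ge j)\le n^22^{2\Delta j-j^2}.\]
For $j<\Delta$, this bound is trivial.
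\end{proof}

\section{A moment estimate -- The proof of Lemma~\ref{lemmasmall}}\label{secsmall}

In this section, $k=2j$ and $\F=\F_{2^k}$. By a subspace of $\F$, we mean an $\F_2$-subspace. The next lemma is a version of the dimension count for Hessenberg varieties, see~\cite{DPS}.

\begin{lemma}\label{flags}
There is a $\mu$ with $\F=\F_2(\mu)$ such that the number of flags $0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_p=\F$, of any length, satisfying $\mu^2W_i\subset W_{i+1}$ for all $i<p$ is $O(k^52^{k^2/4})$.
\end{lemma}
\begin{proof}
Let $M$ be a uniform $k\times k$ matrix over $\F_2$. There are at most $4^{p-1}2^{\sum_{i<h}\delta_i\delta_h}$ flags with $\dim W_i/W_{i-1}=\delta_i$. Each of them satisfies $MW_i\subset W_{i+1}$ for all $i$ with probability $2^{-\sum_{h\ge i+2}\delta_i\delta_h}$. Every index has at least $(p-5)/2$ other indices at an odd distance larger than $1$. Hence
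\[\sum_i\delta_i\delta_{i+1}=\Big(\sum_{i\text{ odd}}\delta_i\Big)\Big(\sum_{i\text{ even}}\delta_i\Big)-\sum_{\substack{h-i\ge3\\h-i\text{ odd}}}\delta_i\delta_h\le\frac{k^2}4-\frac{k\max(p-5,0)}4.\]
There are at most $k^{p-1}$ choices for $(\delta_i)$. So the expected number of such flags is at most
\[2^{k^2/4}\sum_{p=1}^k(4k)^{p-1}2^{-k\max(p-5,0)/4}=O\big(k^42^{k^2/4}\big).\]
There are at least $2^k/(2k)$ irreducible polynomials of degree $k$, and each is the characteristic polynomial of $|\GL_k(\F_2)|/(2^k-1)$ matrices. So $M$ has an irreducible characteristic polynomial with probability at least $1/(8k)$. Thus, some such $M$ has $O(k^52^{k^2/4})$ flags. It is conjugate to the multiplication by a generator of $\F$ over $\F_2$, and this generator is the square of another generator $\mu$.
\end{proof}

Fix this $\mu$. For a subspace $W\subset\F$, let $G_i(W)$ be the number of sequences of subspaces $U_1,\dots,U_i$ such that $U_1\supset W$ and $U_{h+1}\supset\mu^{-1}U_h+\mu U_h$. We set $G_0(W)=1$ and $G=G_L(0)$. Then $1\le G_i(W)\le G$ for all $i\le L$.

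Consider a sequence counted by $G$ whose first nonzero term is $U_{h+1}$. Put $W_i=\mu^iU_{h+i}$ for $i\geq1$. Then $W_i+\mu^2W_i\subset W_{i+1}$. As $\mu^2$ has no nontrivial invariant subspaces, the $W_i$ strictly increase until they reach $\F$ or the sequence ends. So the sequence is determined by $h$ and by a flag as in Lemma~\ref{flags}. Therefore,
\begin{equation}\label{Gbound}
G=O\big(Lj^52^{j^2}\big).
\end{equation}

For $r,l\in\F^n$, let $Z_i(r,l)$ be the expected number of solutions of \eqref{scatter} on $[1,i]$ over $\F$, with $z=\mu$ and $(r_{i+1},l_{i+1})=(r,l)$. Then $Z_0=1$, and
\begin{equation}\label{recursion}
Z_i(r,l)=\sum_{r',l'\in\F^n}\PP\big(S(\mu r',\mu l)=(l',r)\big)\,Z_{i-1}(r',l').
\end{equation}
Write $[w]\subset\F$ for the span of the coordinates of a vector $w$, and let $W(r,l)=[r]+\mu[l]$.

\begin{lemma}\label{transfer}
Let $\varepsilon=2^{2k^2+2-n}$ and $\eta=\varepsilon(1+G)$. Then $Z_i(r,l)\le(1+\eta)^iG_i(W(r,l))$ for all $i\le L$.
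\end{lemma}
\begin{proof}
A term of \eqref{recursion} can only be nonzero if $(\mu r',\mu l)$ and $(l',r)$ have the same coordinate span $U$. Clearly $U\supset W(r,l)$. Fix $U$ and a basis of it, and let $d=\dim U\le k$. Expanding in this basis, each of $\mu r',\mu l,l',r$ becomes a $d$-tuple in $V$. Then $(\mu r',\mu l)$ and $(l',r)$ become independent $d$-tuples in $V\oplus V$, and they must have the same Gram matrix. By \eqref{witt}, the probability in \eqref{recursion} is then at most $\min(3/2,1+\varepsilon)\,2^{-2nd+\binom d2}$.

Call $(r',l')$ \emph{full} if $\mu[r']=[l']=U$. In this case, $W(r',l')=\mu^{-1}U+\mu U$. Moreover, $(\mu r',l')$ is an independent $d$-tuple in $V\oplus V$, and its Gram matrix must be equal to that of $(r,\mu l)$. By \eqref{witt}, there are at most $2^{2nd-\binom d2}$ such pairs. So for each $U$, the probabilities of the full pairs add up to at most $1+\varepsilon$.

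If $(r',l')$ is not full, then the coordinates of $\mu r'$ or those of $l'$ lie in a hyperplane of $U$. There are at most $2^{d+1+2nd-n}$ such pairs, so their probabilities add up to at most $3\cdot2^{k^2-n}$. The sum of this over the at most $2^{k^2}$ choices of $U$ is at most $\varepsilon$. By induction,
\[Z_i(r,l)\le(1+\eta)^{i-1}\big((1+\varepsilon)G_i(W(r,l))+\varepsilon G\big)\le(1+\eta)^iG_i(W(r,l)).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemmasmall}]
We may assume that $L\le2^{j^2}$. As $j^2\le n/16$, \eqref{Gbound} gives $L\eta=O(j^52^{11j^2-n})=o(1)$. So $Z_L(0,0)=O(G)$ by Lemma~\ref{transfer}. Substituting $z=\mu$ cannot increase the rank of a matrix with polynomial entries. Thus, if $b([1,L])\ge j$, then at least $2^{kj}=2^{2j^2}$ solutions over $\F$ vanish at the right end. Markov's inequality and \eqref{Gbound} finish the proof.
\end{proof}

\section{Long intervals are not critical -- The proof of Lemma~\ref{lemmalong}}\label{seclong}

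\subsection{A random walk which puts subspaces into general position}

We need two results on groups generated by transvections. The first one is a special case of their classification, see Kantor~\cite{Kan} and the account in~\cite{Eb}. The second one builds on the work of Garonzi, Halasi and Somlai~\cite{GHS}.

\begin{theorem}[\cite{Kan}]\label{kantor}
Let $k$ be an odd prime, $\F=\F_{2^k}$ and $d\ge8$. Let $G\le\SL_d(\F)$ be an irreducible subgroup generated by transvections. Then $G$ is conjugate in $\GL_d(\F)$ to $\SL_d(\F)$, to $\Sp_d(\F)$, to an orthogonal group over $\F$, to a group of monomial matrices, or to a subgroup of $\GL_d(\F_2)$.
\end{theorem}

\begin{theorem}[Eberhard~\cite{Eb}]\label{eberhard}
The Cayley graph of $\SL_d(\F_q)$ or $\Sp_d(\F_q)$ with respect to any generating set containing a transvection has diameter at most $(d\log q)^{O(1)}$.
\end{theorem}

In this subsection, $d$ is an even integer with $n\le d\le2n$, and $H=\Sp_d(\F_2)$. We fix a prime $4n^2\le k\le8n^2$, and we set $\F=\F_{2^k}$. Let $\pi$ be the permutation representation of $\GL_d(\F)$ on the complex functions on $\F^d\setminus\{0\}$ with sum zero. Let $\Pi$ be the orthogonal projection onto the $H$-invariant functions.

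\begin{lemma}\label{gap}
There is a $\gamma\ge n^{-O(1)}$ such that $\|\Pi\pi(\Lambda)\Pi\|\le1-\gamma$ for every $\Lambda\in\GL_d(\F)$ which has two distinct nonzero entries.
\end{lemma}
\begin{proof}
Let $G$ be generated by $H$ and $H'=\Lambda H\Lambda^{-1}$. The group $H$ is absolutely irreducible and generated by transvections, so Theorem~\ref{kantor} applies to $G$. We exclude the last three cases.

Since $H$ is transitive on $\F_2^d\setminus\{0\}$, an $H$-invariant quadratic form takes a constant value $\beta$ on this set. Its polar form then takes the value $\beta$ on any two distinct vectors of this set. Bilinearity forces $\beta=0$, so the form vanishes. Thus, $G$ is not orthogonal. The order of $H$ is divisible by $2^{d^2/4}$, while the $2$-part of the order of a monomial group is at most $2^d$. Thus, $G$ is not monomial. Finally, by our assumption, the product of some entry of $\Lambda$ and some entry of $\Lambda^{-1}$ lies outside $\F_2$. This product is $\tr(M\Lambda M'\Lambda^{-1})$ for two matrix units $M$ and $M'$. By Burnside's theorem, $M$ and $M'$ are sums of elements of $H$. So some element of $G$ has its trace outside $\F_2$, and $G$ is not conjugate to a subgroup of $\GL_d(\F_2)$.

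Hence $G$ is conjugate to $\SL_d(\F)$ or $\Sp_d(\F)$, and it is transitive on $\F^d\setminus\{0\}$. By Theorem~\ref{eberhard}, its diameter with respect to $H\cup H'$ is at most some $D=n^{O(1)}$.

Let $f$ be an $H$-invariant unit vector, and let $\Pi'=\pi(\Lambda)\Pi\pi(\Lambda)^{-1}$. By transitivity, $\sum_{g\in G}\pi(g)f=0$, so $\|\pi(g)f-f\|\ge1$ for some $g\in G$. Therefore, for some $h\in H'$, we have
\[1/D\le\|\pi(h)f-f\|\le2\|f-\Pi'f\|.\]
It follows that $\|\Pi\pi(\Lambda)\Pi\|^2=\|\Pi'\Pi\|^2\le1-1/(4D^2)$.
\end{proof}

\begin{lemma}\label{general}
There is an integer $M$ with $n\le M\le n^{O(1)}$, not depending on $d$, with the following property. Let $\Lambda_0,\dots,\Lambda_M\in\GL_d(\K)$. Assume that no $\Lambda_i$ is a scalar multiple of a matrix over $\F_2$, and that the entries of the matrices $\Lambda_i^{\pm1}$ are ratios of polynomials of degree at most $2^n$. Let $h_1,\dots,h_M$ be independent, each of them uniform on a subset of $H$ of density at least $2^{-n/4}$. Let
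\[g=\Lambda_Mh_M\Lambda_{M-1}\cdots\Lambda_1h_1\Lambda_0.\]
Then for any two subspaces $X,Y\subset\K^d$, we have
\[\PP\big(\dim(gX\cap Y)>\max(0,\dim X+\dim Y-d)\big)\le2^{2-4n^2}.\]
\end{lemma}
\begin{proof}
If $\dim X+\dim Y>d$, then the event above implies that $gX$ intersects any fixed subspace of $Y$ of dimension $d-\dim X$ nontrivially. So we may assume that $\dim X+\dim Y\le d$, and we need to bound $\PP(gX\cap Y\ne0)$.

Each $\Lambda_i$ has two distinct nonzero entries. Choose $\mu\in\F$ which is not a pole of any entry of any $\Lambda_i^{\pm1}$, and such that these two entries remain distinct and nonzero at $z=\mu$ for every $i$. This excludes only $O(Mn^22^n)<2^k$ values. Let $\mathcal O\subset\K$ be the discrete valuation ring of the functions with no pole at $\mu$. Then $X\cap\mathcal O^d$ is a direct summand of $\mathcal O^d$. So its values at $\mu$ span a subspace $\bar X\subset\F^d$ of dimension $\dim X$. We define $\bar Y$ similarly. Let $\xi$ be the number of nonzero $v\in\bar X$ with $g(\mu)v\in\bar Y$. If $gX\cap Y\ne0$, then evaluating a primitive vector of $X\cap g^{-1}Y\cap\mathcal O^d$ shows that $\xi\ge2^k-1$.

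Next, we use that $H$ is quasirandom in the sense of Gowers~\cite{Gow}. With $m=d/2$, the group $H$ is simple and contains $\F_2^{m-1}\rtimes\GL_{m-1}(\F_2)$. Any nontrivial representation of $H$ contains a nontrivial character of $\F_2^{m-1}$, and hence all of them. So its dimension is at least $2^{m-1}-1\ge2^{n/2-2}$. By Parseval's identity,
\[\|\EE\pi(h_i)-\Pi\|\le\big(2^{-n/4}2^{n/2-2}\big)^{-1/2}=2^{1-n/8}.\]
Together with Lemma~\ref{gap}, this gives $\|\EE\pi(h_{i+1}\Lambda_i(\mu)h_i)\|\le1-\gamma/2$. Grouping the $h_i$ into pairs, we see that for a suitable $M=n^{O(1)}$,
\[\|\EE\pi(g(\mu))\|\le(1-\gamma/2)^{\lfloor M/2\rfloor}\le2^{-2kn}.\]
Therefore,
\[\EE\xi\le\frac{(|\bar X|-1)(|\bar Y|-1)}{2^{kd}-1}+\sqrt{|\bar X||\bar Y|}\;2^{-2kn}\le2.\]
By Markov's inequality, $\PP(gX\cap Y\ne0)\le2/(2^k-1)\le2^{2-4n^2}$.
\end{proof}

\subsection{Singular gates as symplectic maps}

We now read the gates in the direction of space rather than time. Let
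\[\Gamma_x=\{((r,l),(r',l'))\in V^2\oplus V^2\,:\,S_x(r,l')=(l,r')\}.\]
With the notation $v_x^-=(zr_x,l_x)$ and $v_x^+=(r_{x+1},zl_{x+1})$, equation \eqref{scatter} for the gate $x$ says that $(v_x^-,v_x^+)\in\Gamma_x$. Here and below, spaces over $\F_2$ are tensored with $\K$ when necessary.

Since $S_x$ is symplectic and the characteristic is $2$, $\Gamma_x$ is a Lagrangian subspace of $V^4$. Let
\[K_x^-=\{v:(v,0)\in\Gamma_x\}=\{(r,A_xr):r\in\ker C_x\},\qquad K_x^+=\{v:(0,v)\in\Gamma_x\}.\]
As $\Gamma_x$ is Lagrangian, its two projections to $V^2$ are $(K_x^-)^\perp$ and $(K_x^+)^\perp$, and it induces an isometry
\[h_x:(K_x^-)^\perp/K_x^-\to(K_x^+)^\perp/K_x^+.\]
In particular, $\dim K_x^\pm=\dim\ker C_x$. The gate $S_x$ is determined by $(K_x^-,K_x^+,h_x)$. In any solution, $h_x$ maps the class of $v_x^-$ to the class of $v_x^+$.

Let $M$ be as in Lemma~\ref{general}, and set
\[\kappa=\lceil\log M\rceil,\qquad d=2n-2\kappa,\qquad\ell_0=16(M+2)2^{\kappa^2}=2^{O(\log^2n)}.\]
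For every isotropic $K\subset V^2$ of dimension $\kappa$, fix a symplectic basis of $K^\perp/K$. Then $h_x\in H=\Sp_d(\F_2)$ whenever $\dim\ker C_x=\kappa$.

We say that $x$ is \emph{marked} if $\dim\ker C_x=\kappa$, and the set of $h\in H$ for which $(K_x^-,K_x^+,h)$ comes from a gate has density at least $2^{-n/4}$. There are at most $2^{4n\kappa}$ choices for $(K_x^-,K_x^+)$. So, by \eqref{witt}, the probability that $\dim\ker C_x=\kappa$ and $x$ is not marked is at most
\[2^{4n\kappa-n/4}\,|H|/|\Sp(V\oplus V)|=O\big(2^{2\kappa^2-n/4}\big).\]
By Lemma~\ref{corank}, it follows that
\begin{equation}\label{marked}
\PP(x\text{ is marked})\ge2^{-\kappa^2-2}.
\end{equation}

Let $\mathcal G$ be the $\sigma$-algebra generated by the set of marked indices, the pairs $(K_x^-,K_x^+)$ for the marked $x$, and the gates $S_x$ for the unmarked $x$. Given $\mathcal G$, the maps $h_x$ of the marked indices are independent, and each is uniform on a subset of $H$ of density at least $2^{-n/4}$.

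Two consecutive marked indices $p<p'$ are called \emph{linked} if $b([p,p'])=b^*([p,p'])=\kappa$.

\begin{lemma}\label{link}
Being linked is $\mathcal G$-measurable. If $p$ and $p'$ are linked, then there is a $\mathcal G$-measurable $\Lambda\in\GL_d(\K)$ with the following properties.
\begin{enumerate}[(a)]
\item In every solution on $[p,p']$, $\Lambda$ maps the class of $v_p^+$ to the class of $v_{p'}^-$.
\item In every solution on $[p,p']$, if $v_p^+\in K_p^+$, then $v_p^+=0$.
\item $\Lambda$ is not a scalar multiple of a matrix over $\F_2$.
\item The entries of $\Lambda^{\pm1}$ are ratios of polynomials of degree $O(n(p'-p))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider all the families $(r_i,l_i)_{p<i\le p'}$ which satisfy \eqref{scatter} for $p<i<p'$, and for which $v_p^+\perp K_p^+$ and $v_{p'}^-\perp K_{p'}^-$. Let $\mathcal L\subset\K^d\oplus\K^d$ consist of the resulting pairs of classes of $v_p^+$ and $v_{p'}^-$. This subspace is $\mathcal G$-measurable.

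Let $\mathcal R$ be the space of the pairs $(v_p^-,v_{p'}^+)$ coming from solutions on $[p,p']$. By Lemma~\ref{basic}(a), such a pair determines the solution, and $\dim\mathcal R=2n$. The space $\mathcal R$ contains $K_p^-\oplus K_{p'}^+$, and the quotient is $(h_p^{-1}\oplus h_{p'})\mathcal L$. So $\dim\mathcal L=d$, and the intersections of $\mathcal L$ with the two summands have dimensions $b([p,p'])-\kappa$ and $b^*([p,p'])-\kappa$. Thus, $p$ and $p'$ are linked if and only if $\mathcal L$ is the graph of an invertible matrix $\Lambda$. This proves the measurability and (a).

For (b), replace $v_p^-$ by $0$. We get a solution vanishing at the left end. These solutions form a space of dimension $\kappa$. This space contains the $\kappa$-dimensional space of the solutions in which only $v_{p'}^+$ can be nonzero, so the two spaces coincide. Hence $v_p^+=0$.

For (c), pick $u\in V$ with $C_pu\ne0$, and take the solution with $r_p=u$ and $l_{p'+1}=0$. Then $v_p^-=z(u,A_pu)+O(z^2)$, where $(u,A_pu)\notin K_p^-$, while $v_{p'}^+=O(z^2)$. So $h_{p'}\Lambda h_p$ strictly increases the order of vanishing at $z=0$ of some vector. By reflection, it strictly decreases that of another vector. On the other hand, a scalar multiple of an element of $\GL_d(\F_2)$ changes all these orders by the same amount.

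Finally, each column of $\Lambda^{\pm1}$ can be found by solving a linear system of size $O(n(p'-p))$, whose coefficients are polynomials of degree at most $1$. So (d) follows from Cramer's rule.
\end{proof}

\subsection{The rest of the proof of Lemma~\ref{lemmalong}}

Call an interval of length $\ell_0$ \emph{good} if it contains at least $M+2$ marked indices, and any two consecutive marked indices in it are linked. This is a $\mathcal G$-measurable event.

By \eqref{marked} and Chebyshev's inequality, the first condition holds with probability $1-o(1)$. By Lemma~\ref{lemmasmall} with $j=\kappa+1$, the probability that $b$ or $b^*$ exceeds $\kappa$ on the interval is
\[O\big(\kappa^5\ell_02^{-(\kappa+1)^2}\big)=O\big(\kappa^5M4^{-\kappa}\big)=o(1).\]
If neither of them does, then the second condition holds by monotonicity. So the interval is good with probability at least $1/2$.

Let $\ell=4n^2\ell_0$, and let $I=[x,y]$ have length at least $\ell$. Disjoint intervals are good independently. So, with probability at least $1-2^{-4n^2}$, there is a good interval in $I$. On this event, let $p_0<\dots<p_{M+1}$ be the first marked indices of the first good interval in $I$. Condition on $\mathcal G$ and on all the gates except those at $p_1,\dots,p_M$. Let $\Lambda_i$ be the matrix provided by Lemma~\ref{link} for $p_i$ and $p_{i+1}$. Then Lemma~\ref{general} applies to
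\[g=\Lambda_Mh_{p_M}\cdots\Lambda_1h_{p_1}\Lambda_0.\]

Let $J=[x,p_0]$ and $J'=[p_{M+1},y]$. Let $X\subset\K^d$ consist of the classes of $v_{p_0}^+$ over all the solutions on $J$. Let $Y\subset\K^d$ consist of the classes of $v_{p_{M+1}}^-$ over the solutions on $J'$ which vanish at the right end. These subspaces are fixed by our conditioning. By Lemma~\ref{basic}(a),
\[\dim X=2n-b(J)-\kappa,\qquad\dim Y=b(J')-\kappa.\]
Thus, $\dim X+\dim Y-d=b(J')-b(J)$.

Take a solution on $I$ which vanishes at the right end. By Lemma~\ref{link}(a), the class of $v_{p_0}^+$ lies in $X\cap g^{-1}Y$. If this class is zero, then by Lemma~\ref{link}(b), the restriction of the solution to $J$ vanishes at the right end. This restriction contains $r_x$, so it determines the whole solution. Therefore,
\[b(I)\le b(J)+\dim(gX\cap Y).\]
By Lemma~\ref{general}, with conditional probability at least $1-2^{2-4n^2}$, the right-hand side is at most $\max(b(J),b(J'))$. In this case, $I$ is not critical. Altogether, $I$ is critical with probability at most $2^{-4n^2}+2^{2-4n^2}\le2^{-3n^2}$.\qed

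\section{The proofs of Theorems~\ref{thmchannels} and~\ref{thmwall}}\label{secend}

\begin{proof}[Proof of Theorem~\ref{thmchannels}]
By Lemma~\ref{corank}, there is a $c>0$ such that $\PP(\dim\ker C\ge j)\ge c2^{-j^2}$ for all $1\le j\le n$. The gates are independent, so the lower bound follows from Lemma~\ref{basic}(b).

For the upper bound, we may assume that $L\le2^{n^2}$. Suppose that $b([1,L])\ge j$, and take a minimal subinterval $I$ with $b(I)\ge j$. Then $I$ is critical. Let $\ell$ be as in Lemma~\ref{lemmalong}. If $I$ is shorter than $\ell$, then $b([x,x+\ell-1])\ge j$ for some $x\in[1,L]$. So Lemmas~\ref{lemmashort} and~\ref{lemmalong} give
\[\PP(b([1,L])\ge j)\le L(n\ell)^{O(j)}2^{-j^2}+L^22^{-3n^2}\le L\,2^{-j^2+O(j\log^2n)}.\]

For the last statement, let $\lambda=\sqrt{\log L}$ and let $\beta$ be a large constant. Use the upper bound with $j=\lceil\lambda+\beta\log^2n\rceil$, and the lower bound with $j=\lfloor\min(n,\lambda)-\log^2n\rfloor$. If one of these values is outside $[1,n]$, then there is nothing to prove on that side.
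\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmwall}]
By Lemma~\ref{basic}(d), parts (a) and (b) are the case $j=n$ of Theorem~\ref{thmchannels}. The upper bound in (c) follows from (b).

For the lower bound, let $W=\{w\in V_0:R(w)<L\}$. By Lemma~\ref{basic}(c), we have $\dim W\le b([0,L-1])$. Conjugating the circuit by $h\in\Sp(V_0)$ preserves the law of the gates, and it replaces $W$ by $hW$. So all the nonzero vectors of $V_0$ are equally likely to lie in $W$. Applying Theorem~\ref{thmchannels} with $j=n-\lceil\log n\rceil$, we obtain
\[\PP(R(u)<L)=\frac{\EE|W|-1}{2^n-1}\le2^{j-n}+\PP(b([0,L-1])\ge j)\le\frac1n+L\,2^{-n^2+O(n\log^2n)}.\]
For $L=\lceil2^{4N^2-\alpha N\log^2N}\rceil$, this tends to $0$, provided that $\alpha$ is large enough.
\end{proof}

\end{document}
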